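# Pure Equilibria and Best-Response Dynamics in Every Geometric Interference Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an interference game, each of $N$ wireless links selects one of $K$ channels to maximize its rate. Interference is asymmetric, so best responses can cycle and pure Nash equilibria may not exist. Bistritz and Leshem proved that approximate best responses converge in random networks whose load is so light that interference can be made to vanish. We remove both the randomness and the load condition, for omnidirectional links with path-loss exponent $\alpha$ in any metric space. For a class of power assignments that includes uniform power and channel inversion, every such game lies within distance 1 of a potential game when utility is measured by the $\alpha$-th root of the SINR. The constant 1 is optimal. Consequently, every sequence of moves that each gain more than $\alpha\log_2 3$ bits is finite, while some planar games have no equilibrium within $(\alpha-2)\log_2 3$ bits. Under channel inversion, each resulting equilibrium is within a constant gap of the best max-min rate attainable with half of the channels. For arbitrary powers and flat noise, a different argument gives a pure equilibrium within $2\alpha+3+\log_2(1+\ln N)$ bits. It is reached by a sensing rule that does not use the locations of the receivers.

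## I. Introduction

Letting each link move to its quietest channel is the simplest way to share spectrum without a controller. These best-response (BR) dynamics can only stop at a pure Nash equilibrium (PNE). A designer who relies on them needs to know whether they stop, how soon, and at what rates.

Convergence is guaranteed in potential games [2]. Channel selection has a potential when the gains are symmetric, as in the clustered networks of Babadi and Tarokh [3]. It also has one when each link is charged for the interference that it causes, as proposed by Nie and Comaniciu [4], but this requires information about the other receivers. For selfish links with separate transmitters and receivers, three links and two channels already give a game with no PNE [5, Example 2]. Nevertheless, Southwell, Huang and Shou [6] observed convergence in most of their simulations with distance-based gains.

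Bistritz and Leshem [1] gave a probabilistic explanation. They point out that for every $\varepsilon$ some interference game has no $\varepsilon$-PNE, and therefore study uniformly random locations. They assume a vanishing transmission power and a load $N/K=o\big((N/\log N)^{\alpha/(\alpha+2)}\big)$. With high probability the sum-rate is then a submartingale, and their randomized approximate BR dynamics converge. In this regime every player always has an almost interference-free channel. Their result does not address interference-limited networks, a fixed number of channels, or clustered deployments.

General results on near-potential games [7], [8] give equilibria whose accuracy depends on the distance from a potential game. To use them here, one needs a bound on that distance that does not grow with the size or the density of the network. The difficulty is that the ratio between the two cross gains of a pair of links is unbounded, even in the plane.

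In this paper we show that path loss alone supplies such a bound. Our starting point is that the two cross distances of a pair of links differ by at most the sum of their lengths. This inequality is standard in SINR scheduling, where it is used to compare well-separated links (see Ásgeirsson and Mitra [9]). We apply it to all pairs, replacing the two distances by a weighted average. On the scale of the $\alpha$-th root of the SINR, the errors made for different interferers do not add up. This gives a sharp bound that is independent of $N$, $K$, the locations and the noise.

That argument needs a condition on the powers, and we show that its conclusion can fail without one. For arbitrary powers we prove a balancing property instead. If each transmitter responds only to transmitters that are at least about as strong, then at every point in space the channels carry comparable power, apart from one transmitter per channel. To our knowledge, no earlier result bounds the equilibrium gap of all geometric interference games independently of the signal-to-noise ratio.

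Section II describes the model and Section III states the results. Section IV constructs the potential. Sections V and VI deduce the convergence time and the performance of the equilibria. Section VII treats arbitrary powers, Section VIII gives the examples that show sharpness, and Section IX concludes.

## II. Interference Games

Each player $n\in\mathcal N=\{1,\dots,N\}$, where $N\ge2$, chooses a channel $a_n\in\{1,\dots,K\}$. We write $\mathbf a$ for the profile and $\mathbf a_{-n}$ for the choices of the other players. A *move* is a change of channel by one player.

**Definition 1 (Ordinal Potential Game).** A game is an ordinal potential game if there is a real function $\Phi$ of the profile such that a move raises the mover's utility exactly when it lowers $\Phi$.

### A. Geometric Interference Game

**Definition 2 (Geometric Interference Game).** Let $(X,d)$ be a metric space and let $\alpha\ge1$. Player $n$ has a transmitter $s_n\in X$, a receiver $r_n\in X$, a length $\ell_n=d(s_n,r_n)>0$ and a power $P_n>0$. Its noise on channel $k$ is $\nu_{n,k}>0$. Its received signal and its interference on channel $k$ are

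$$S_n=\frac{P_n}{\ell_n^{\alpha}},\qquad I_n(k,\mathbf a_{-n})=\sum_{m\ne n:\ a_m=k}\frac{P_m}{d(s_m,r_n)^{\alpha}}.$$

Its signal-to-interference-plus-noise ratio (SINR) and its utility are

$$\gamma_n(\mathbf a)=\frac{S_n}{\nu_{n,a_n}+I_n(\mathbf a)},\qquad u_n(\mathbf a)=\log_2\big(1+\gamma_n(\mathbf a)\big).$$

We allow $s_m=r_n$ for $m\neq n$, in which case the cross gain is infinite. The definition thus contains every realization of the omnidirectional model of [1].

We call $z_n=\gamma_n^{1/\alpha}$ the *root-SINR* and $S_n/I_n$ the signal-to-interference ratio (SIR). We denote the largest signal-to-noise ratio by $\Gamma=\max_{n,k}S_n/\nu_{n,k}$.

### B. System Model

We assume nothing about the locations or about the relation between $N$ and $K$. The noise is called *flat* if $\nu_{n,k}=N_0$ for all $n$ and $k$.

**Definition 3 (Aligned Powers).** The powers are *aligned* if $(P_m-P_n)(S_m-S_n)\ge0$ for all $m,n$.

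In words, a link that transmits more power does not receive less. This covers three common cases:

- uniform power, with arbitrary link lengths;
- channel inversion (all $S_n$ equal), with arbitrary link lengths, which is the rule simulated in [1];
- equal link lengths, with arbitrary powers.

## III. Approximate BR Dynamics

**Definition 4.** A profile is an *$\varepsilon$-PNE* if no move raises the mover's rate by more than $\varepsilon$. In the *$\varepsilon$-improvement dynamics*, an arbitrary move that gains more than $\varepsilon$ is made at each step, until none is left.

The mover and the new channel may be chosen adversarially. In particular, every move of the dynamics of [1] with parameter $2\varepsilon$ is of this kind.

**Theorem 1 (Main Result).** *The following hold for geometric interference games with aligned powers.*

1. *For every such game there is an ordinal potential game, with the same players and actions, whose utilities $\tilde z_n$ satisfy $|z_n(\mathbf a)-\tilde z_n(\mathbf a)|\le1$ for all $n$ and $\mathbf a$.*
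2. *Every sequence of moves that each raise the mover's root-SINR by more than 2 is finite. For every $\varepsilon\ge\alpha\log_2 3$, the $\varepsilon$-improvement dynamics reach an $\varepsilon$-PNE from every initial profile.*
3. *For each $\alpha$, the constants 1 and 2 cannot be lowered. For each $\alpha\ge2$, there is a game in the Euclidean plane, with equal lengths, equal powers and flat noise, that has no $\varepsilon$-PNE for $\varepsilon=(\alpha-2)\log_2 3$.*

We prove Theorem 1 at the end of Section IV, using the examples of Section VIII. The threshold $\alpha\log_2 3$ is about 5.5 bits for $\alpha=3.5$. It is caused by links of low SINR, since a step of 2 in root-SINR is worth fewer bits as the SINR grows. Proposition 2 uses this to obtain convergence for arbitrarily small $\varepsilon$.

Our second result needs no assumption on the powers.

**Theorem 2 (Arbitrary Powers).** *Every geometric interference game with flat noise has an $\varepsilon$-PNE with*

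$$\varepsilon=2\alpha+3+\log_2(1+\ln N).$$

*The sensing dynamics of Section VII reach one from any profile in at most $\Gamma\binom N2$ moves. The profile that they reach remains an $\varepsilon$-PNE for every placement of the receivers in which no signal-to-noise ratio exceeds $\Gamma$.*

The last term of $\varepsilon$ is below 4.5 bits for $N\le10^9$. Our third result concerns the quality of the equilibria. Let $R^*(K')$ be the largest value of $\min_n u_n$ over all allocations of $K'$ channels.

**Theorem 3 (Performance).** *Assume channel inversion and flat noise. Let $1\le K'\le K$ and $\mu=\max\{1,\,K'/(K-K'+1)\}$. Then every $\varepsilon$-PNE $\mathbf a^*$ satisfies*

$$\min_n u_n(\mathbf a^*)\ \ge\ R^*(K')-\varepsilon-\alpha\log_2 3-1-\log_2\mu .$$

*In particular, $\mu=1$ for $K'=\lceil K/2\rceil$, and $\mu=K$ for $K'=K$.*

The guarantees in bits tolerate bounded fading. Multiplying each gain by a factor in $[1/\Lambda,\Lambda]$ changes each rate by at most $2\log_2\Lambda$. So the values of $\varepsilon$ in part 2 of Theorem 1 and in Theorem 2 grow by at most $4\log_2\Lambda$, where the sensing rule is run on the path-loss gains.

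## IV. The Nearby Potential Game

The first lemma is the reason that the error does not grow with the number of interferers.

**Lemma 1.** *For $c\ge0$, $j\ge 1$ and $\mathbf x\in[0,\infty)^j$, let $h(\mathbf x)=\big(c+\sum_i x_i^{-\alpha}\big)^{-1/\alpha}$, with $h=0$ if some $x_i=0$. Then*

$$|h(\mathbf x)-h(\mathbf y)|\le\max_i|x_i-y_i|.$$

*Proof:* For positive $\mathbf x$ we have $\sum_i(h/x_i)^\alpha\le1$, and in particular $h\le x_i$. Hence

$$\sum_i\left|\frac{\partial h}{\partial x_i}\right|=\sum_i\left(\frac h{x_i}\right)^{\alpha+1}\le1 .$$

Integrating along the segment from $\mathbf x$ to $\mathbf y$ proves the claim for positive vectors. It extends to the boundary by continuity. ∎

Let $\lambda_{mn}=(P_m/S_n)^{1/\alpha}$. This is the distance at which transmitter $m$ is received as strongly as the signal of player $n$. Define

$$\kappa=\max_{m\ne n}\frac{\ell_m+\ell_n}{\lambda_{mn}+\lambda_{nm}} .$$

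Since $\ell_n=(P_n/S_n)^{1/\alpha}$, we have

$$\lambda_{mn}+\lambda_{nm}-\ell_m-\ell_n=\big(P_m^{1/\alpha}-P_n^{1/\alpha}\big)\big(S_n^{-1/\alpha}-S_m^{-1/\alpha}\big).\tag{1}$$

So the powers are aligned exactly when $\kappa\le1$.

Write $d_{mn}=d(s_m,r_n)$. For $m\neq n$, define the symmetric distance

$$D_{mn}=D_{nm}=\frac{\lambda_{nm}\,d_{mn}+\lambda_{mn}\,d_{nm}}{\lambda_{mn}+\lambda_{nm}}.\tag{2}$$

If $d_{mn}=d_{nm}=0$, set $D_{mn}=\kappa\min\{\lambda_{mn},\lambda_{nm}\}$ instead, so that $D_{mn}$ is always positive. Now let

$$\tilde I_n(\mathbf a)=\sum_{m\ne n:\ a_m=a_n}\frac{P_m}{D_{mn}^\alpha},\qquad \tilde z_n(\mathbf a)=\left(\frac{S_n}{\nu_{n,a_n}+\tilde I_n(\mathbf a)}\right)^{1/\alpha},$$

$$\Phi(\mathbf a)=\sum_n P_n\nu_{n,a_n}+\sum_{m<n:\ a_m=a_n}\frac{P_mP_n}{D_{mn}^\alpha}.\tag{3}$$

**Lemma 2.** *In every geometric interference game, $|z_n(\mathbf a)-\tilde z_n(\mathbf a)|\le\kappa$ for all $n$ and $\mathbf a$. Moreover, if a move of player $n$ takes $\mathbf a$ to $\mathbf a'$, then*

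$$\Phi(\mathbf a')-\Phi(\mathbf a)=P_nS_n\big(\tilde z_n(\mathbf a')^{-\alpha}-\tilde z_n(\mathbf a)^{-\alpha}\big).\tag{4}$$

*Proof:* The triangle inequality along $s_m,r_m,s_n,r_n$ gives $d_{mn}\le d_{nm}+\ell_m+\ell_n$. The same holds with $m$ and $n$ exchanged. By (2),

$$\frac{|D_{mn}-d_{mn}|}{\lambda_{mn}}=\frac{|d_{nm}-d_{mn}|}{\lambda_{mn}+\lambda_{nm}}\le\kappa .\tag{5}$$

The left side is also at most $\kappa$ in the exceptional case $d_{mn}=d_{nm}=0$.

Put $c=\nu_{n,a_n}/S_n$. With sums over the other players on channel $a_n$,

$$z_n=\Big(c+\sum_m (d_{mn}/\lambda_{mn})^{-\alpha}\Big)^{-1/\alpha},\qquad \tilde z_n=\Big(c+\sum_m (D_{mn}/\lambda_{mn})^{-\alpha}\Big)^{-1/\alpha}.$$

If the sums are empty, these are equal. Otherwise Lemma 1 and (5) give the first claim.

The terms of (3) that involve player $n$ add up to $P_n(\nu_{n,a_n}+\tilde I_n)=P_nS_n\tilde z_n^{-\alpha}$. The other terms do not depend on $a_n$. This proves (4). ∎

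The next lemma converts bits to root-SINR.

**Lemma 3.** *A move that gains more than $\varepsilon\ge0$ bits raises the mover's root-SINR by more than $2^{\varepsilon/\alpha}-1$.*

*Proof:* The function $y(z)=(1+z^\alpha)^{1/\alpha}$ is increasing, 1-Lipschitz and at least 1, and $y(z_n)=2^{u_n/\alpha}$. If the move takes $z$ to $z'$, then

$$z'-z\ \ge\ y(z')-y(z)\ >\ (2^{\varepsilon/\alpha}-1)\,y(z)\ \ge\ 2^{\varepsilon/\alpha}-1 .\qquad∎$$

*Proof of Theorem 1:* By (1) we have $\kappa\le1$, so part 1 follows from Lemma 2.

A move that raises $z_n$ by more than 2 must raise $\tilde z_n$, and so it lowers $\Phi$. There are finitely many profiles, so every sequence of such moves is finite. By Lemma 3, every move that gains more than $\alpha\log_2 3$ bits is of this kind. This proves part 2.

Part 3 is proved by Examples 1 and 2 in Section VIII. ∎

For powers that are not aligned, the same proof gives convergence whenever $\varepsilon\ge\alpha\log_2(1+2\kappa)$.

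## V. Convergence Time

The initial value of $\Phi$ can be arbitrarily large. We avoid any dependence on it by counting only the terms of players that have already moved.

**Proposition 1.** *Assume aligned powers. Let $\varepsilon>\alpha\log_2 3$, $\delta=2^{\varepsilon/\alpha}-3$ and $w_n=P_nS_n$. In every run of the $\varepsilon$-improvement dynamics, the numbers of moves $T_n$ of the players satisfy*

$$\frac{\sum_n w_nT_n}{\sum_n w_n}\le1+\frac{\Gamma^{1+1/\alpha}}{\alpha\delta}.$$

*Proof:* Let $\Phi_t$ be the sum of those terms of (3), at time $t$, that involve a player who has moved by time $t$. Then $\Phi_0=0$ and $\Phi_t\ge0$.

By Lemmas 2 and 3, each move raises the mover's $\tilde z_n$ by more than $\delta$ and ends with $\tilde z_n>1$. So the first move of player $n$ raises $\Phi_t$ by at most $w_n\tilde z_n^{-\alpha}\le w_n$.

At a later move of player $n$, all of its terms are already counted, so $\Phi_t$ changes as in (4). Since $\tilde z_n\le\Gamma^{1/\alpha}$, the mean value theorem shows that $\Phi_t$ drops by at least $w_n\alpha\delta\,\Gamma^{-1-1/\alpha}$. Summing over the run gives

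$$\alpha\delta\,\Gamma^{-1-1/\alpha}\sum_n w_n(T_n-1)\le\sum_n w_n .\qquad∎$$

Thus, for fixed $\varepsilon$ and bounded $\Gamma$ and $\max_n w_n/\min_n w_n$, every run has $O(N)$ moves, whatever the load and the locations.

## VI. Performance of the Equilibria

We show that if a good allocation exists, then a good channel is available to each player in every profile. The proof adapts a nearest-link argument from the literature on scheduling with channel inversion (see [10]).

**Lemma 4.** *Assume channel inversion, with $S_n=S$. Suppose that some allocation of $K'\le K$ channels gives every player an SIR of at least $\beta\ge3^\alpha$. Then, with $\mu$ as in Theorem 3, for every $n$ and $\mathbf a_{-n}$ there is a channel $k$ with $I_n(k,\mathbf a_{-n})\le\mu3^\alpha S/\beta$.*

*Proof:* See Appendix A. ∎

We will use several times the elementary inequality

$$\log_2\Big(1+\frac Sy\Big)-\log_2\Big(1+\frac Sx\Big)\le\log_2\frac xy\qquad(x\ge y>0).\tag{6}$$

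*Proof of Theorem 3:* Let $\beta\in[0,\infty]$ be the smallest SIR in an optimal allocation of $K'$ channels. Then

$$R^*(K')=\log_2\Big(1+\frac{S}{N_0+S/\beta}\Big).$$

If $\beta<3^\alpha$, then $R^*(K')\le\alpha\log_2 3+1$ and the claim is trivial. Otherwise, by Lemma 4 and (6), the best response of each player has rate at least $R^*(K')-\log_2(\mu3^\alpha)$. In an $\varepsilon$-PNE, each player is within $\varepsilon$ of its best response. ∎

Lemma 4 also gives a deterministic counterpart of the light-load assumption of [1].

**Proposition 2.** *Assume aligned powers and flat noise. For any $\varepsilon>0$, let $\beta_\varepsilon=\big(2/(1-2^{-\varepsilon/\alpha})\big)^\alpha$.*

1. *Every sequence of moves that each gain more than $\varepsilon$ and end at an SIR of at least $\beta_\varepsilon$ is finite.*
2. *Under channel inversion, suppose that some allocation of $\lceil K/2\rceil$ channels gives every player an SIR of at least $3^\alpha\beta_\varepsilon$. Then the $\varepsilon$-improvement dynamics in which each mover takes a best channel reach an $\varepsilon$-PNE.*

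*Proof:* Consider a move as in part 1, from interference $I$ to interference $I'$. Since the noise is flat, $\Phi$ decreases if $\tilde I_n$ does. This is clear if the new channel was empty.

Otherwise (6) gives $2^\varepsilon<(N_0+I)/(N_0+I')\le I/I'$. Hence

$$(S_n/I')^{1/\alpha}-(S_n/I)^{1/\alpha}>(1-2^{-\varepsilon/\alpha})\beta_\varepsilon^{1/\alpha}=2 .$$

By (5) and Lemma 1 with $c=0$, the quantities $(S_n/I_n)^{1/\alpha}$ and $(S_n/\tilde I_n)^{1/\alpha}$ differ by at most 1 on each of the two channels. So $\tilde I_n$ decreases, which proves part 1.

Part 2 follows from part 1 and Lemma 4 with $\mu=1$. ∎

## VII. Arbitrary Transmission Powers

For arbitrary powers, $\kappa$ is unbounded. A weak transmitter next to the receiver of a long link can silence that link while hardly being disturbed by it. We therefore look for an allocation that is balanced at all points, wherever the receivers may be.

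In this section the noise is flat and $\bar S=\Gamma N_0$. Let $Q_n$ be $P_n$ rounded down to an integer power of two, so that $P_n/2<Q_n\le P_n$. For $x\in X$, let $f_m(x)=Q_m\,d(s_m,x)^{-\alpha}$.

**Definition 5 (Sensing Dynamics).** The load that player $n$ senses on channel $k$ is

$$G_n(k)=\sum_{m\ne n:\ a_m=k,\ Q_m\ge Q_n}\min\{\bar S,\ f_m(s_n)\}.$$

Player $n$ is *settled* if $G_n(a_n)\le G_n(k)+N_0$ for all $k$. At each step, an unsettled player with the largest $Q_n$ moves to a channel that minimizes $G_n$.

The load is measured at the transmitter, and weaker power classes are ignored. The rule therefore requires a transmitter to tell the contributions apart, for example by their pilots. It is a designed protocol, unlike the selfish dynamics of Theorem 1.

**Lemma 5.** *After at most $\Gamma\binom N2$ moves, all players are settled.*

*Proof:* A move does not affect the loads sensed in stronger classes. So the classes settle one after another, in decreasing order of $Q$.

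For a class $Q$, let $\Psi_Q$ be the sum of $\min\{\bar S,f_m(s_n)\}$ over the unordered pairs $\{m,n\}$ with $a_m=a_n$ and $Q_m\ge Q_n=Q$. This is well defined, since $f_m(s_n)=f_n(s_m)$ when $Q_m=Q_n$.

A move in class $Q$ changes $\Psi_Q$ by the change in the mover's sensed load, so it lowers $\Psi_Q$ by more than $N_0$. Each pair of players can appear in only one $\Psi_Q$, and contributes at most $\bar S$ to it. The bound follows. ∎

The next lemma is the main step. At every point, the $i$-th strongest transmitter on one channel is controlled by the total power on any other channel, divided by $i-1$.

**Lemma 6.** *Suppose that all players are settled. Let $x\in X$, let $k\ne k'$ be channels, and let $F=\sum_{q:\,a_q=k'}f_q(x)$. Then for $0<\varphi\le\bar S$,*

$$\big|\{m:\ a_m=k,\ f_m(x)\ge\varphi\}\big|\le1+\frac{4^{\alpha+1}(F+N_0)}{\varphi}.$$

*Proof:* See Appendix B. ∎

*Proof of Theorem 2:* Take the settled profile given by Lemma 5. Consider a player $n$ on channel $k$ and another channel $k'$. Apply Lemma 6 at $x=r_n$, and let $W=4^{\alpha+1}(F+N_0)$. The true interference of player $n$ on $k'$ is at least $F$.

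If $W\ge S_n/2$, then the SINR on $k'$ is at most $2^{2\alpha+3}$. So the move gains at most $\log_2(1+2^{2\alpha+3})$.

Suppose that $W<S_n/2$. List the values $f_m(r_n)$ of the players on channel $k$, including $n$, as $\varphi_1\ge\varphi_2\ge\cdots$. For $i\ge2$, Lemma 6 with $\varphi=\min\{\varphi_i,\bar S\}$ gives $\min\{\varphi_i,\bar S\}\le W/(i-1)$. Since $W<\bar S$, this means that

$$\varphi_i\le\frac W{i-1}.$$

As $f_n(r_n)>S_n/2>W$, player $n$ is first in the list. With $H=\sum_{i=1}^{N-1}1/i$, we obtain

$$N_0+I_n(\mathbf a)\le N_0+2WH\le\big(1+2^{2\alpha+3}H\big)(N_0+F).$$

By (6), the move gains at most $\log_2(1+2^{2\alpha+3}H)$.

Since $1\le H\le\ln N+0.58$ and $2^{2\alpha+3}\ge32$, in both cases the gain is at most $2\alpha+3+\log_2(1+\ln N)$. Finally, the receivers enter the dynamics and this proof only through the bound $S_n\le\bar S$. ∎

## VIII. Examples

The first two examples have $K=2$, unit lengths, unit powers and flat noise. The number of players is odd and indices are taken modulo $N$. Hence every profile has a player $j$ with $a_j=a_{j+1}$.

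**Example 1 (The constants 1 and 2).** Fix $g\ge1$ and take a circle of circumference $3(g+1)$ with the arc-length metric. For $j=0,1,2$, place $s_j$ at $j(g+1)$ and $r_j$ at $j(g+1)+1$. Then $d(s_{j+1},r_j)=g$ and $d(s_{j-1},r_j)=g+2$.

If $a_j=a_{j+1}$, then $z_j\le g$. The other channel contains at most player $j-1$, and so offers

$$z_j\ge\big(N_0+(g+2)^{-\alpha}\big)^{-1/\alpha}.$$

Given $c<2$, for small enough $N_0$ every profile therefore has a move that raises the root-SINR by more than $c$. So there is an infinite sequence of such moves. Moreover, no game within distance $c/2$ of the utilities $z_n$ has a PNE, so none is an ordinal potential game.

**Example 2 (The plane).** Let $\alpha\ge2$. Number the vertices of a regular $2N$-gon of side 1 in cyclic order. Place $s_j$ at vertex $2j$ and $r_j$ at vertex $2j+1$.

If $a_j=a_{j+1}$, then $u_j\le1$, since $d(s_{j+1},r_j)=1$. On the other channel, the interference is at most the total received from all players except $j$ and $j+1$.

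Vertices that are $h\le N$ steps apart are at distance at least $2h/\pi$, and this distance tends to $h$ as $N\to\infty$. By dominated convergence, that total tends to

$$2\sum_{i\ge1}(2i+1)^{-\alpha}\le2\cdot3^{2-\alpha}\Big(\frac{\pi^2}8-1\Big)<4.5\cdot3^{-\alpha}.$$

So for large odd $N$ and small $N_0$, player $j$ gains more than $\log_2(3^\alpha/4.5)-1=(\alpha-2)\log_2 3$.

Theorem 1 assumes aligned powers and Theorem 2 assumes flat noise. The last example shows that neither assumption can be dropped from its theorem.

**Example 3 (No bounded gap).** Let $0<t<1$ and $\eta=t^\alpha$. Place four links on the real line, with powers $P_n=\ell_n^{\alpha/2}$ and $K=4$.

| Player | $s_n$ | $r_n$ | $P_n$ | First choice | Second choice | Jammed by |
|---|---|---|---|---|---|---|
| A | 0 | 1 | 1 | 1 | 2 | C, D |
| B | 0 | $-t^2$ | $\eta$ | 1 | 3 | A |
| C | 1 | 0 | 1 | 3 | 4 | A, B |
| D | 1 | $1+t^2$ | $\eta$ | 4 | 1 | C |

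A player listed in the last column causes interference at least $S_n/\eta$. Any other player causes at most $\eta S_n$. Let $\nu_{n,k}/S_n$ equal $\eta$ on the first choice, $\sqrt\eta$ on the second choice, and $1/\eta$ on the other two channels. The SINR is then:

- at least $1/(4\eta)$ on an unjammed first choice;
- between $1/(4\sqrt\eta)$ and $1/\sqrt\eta$ on an unjammed second choice;
- at most $\eta$ in every other case.

Let $0\le\varepsilon<\log_2\frac1{8\sqrt\eta}$. In an $\varepsilon$-PNE, each player must use its first choice if it is unjammed, and otherwise its second choice if that is unjammed. There are three cases.

- If A is on channel 1, then B is on 3, C is on 4 and D is on 1. So A must be on 2.
- If A is on channel 3, then B is on 1, C is on 4 and D is on 1. So A must be on 2.
- If A is on channel 2 or 4, then B is on 1, C is on 3 and D is on 4. So A must be on 1.

Each case is contradictory. Thus for every $\varepsilon$, a small enough $t$ gives a four-player game with no $\varepsilon$-PNE.

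## IX. Conclusion

We have shown that geometry, without any randomness, limits how far an interference game can be from a potential game. With aligned powers, the worst-case distance is exactly 1 in root-SINR. Approximate BR dynamics therefore converge at every load once the switching threshold is $\alpha\log_2 3$ bits, and in the plane this threshold is optimal up to $2\log_2 3$ bits. With arbitrary powers and flat noise, a single allocation is an approximate equilibrium for all receiver placements of bounded signal-to-noise ratio.

We do not know whether the term $\log_2(1+\ln N)$ in Theorem 2 is necessary. Our bounds on the number of moves depend polynomially on $\Gamma$, and it is open whether this dependence can be removed. The directional antennas allowed in [1] are also outside our model.

## Appendix A: Proof of Lemma 4

Call the sets of players that share a channel in the given allocation *groups*. The other members of the group of player $n$ cause total interference at most $S/\beta$ at $r_n$.

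Consider any other nonempty group. Let $v$ be a member whose transmitter is nearest to $r_n$, and call it the *leader*. Take another member $m$ and let $\rho=d(s_m,r_n)$. Then $d(s_m,s_v)\le2\rho$. Both players have an SIR of at least $3^\alpha$, and their powers are $S\ell_m^\alpha$ and $S\ell_v^\alpha$. Therefore

$$3\ell_m\le d(s_m,r_v)\le2\rho+\ell_v,\qquad 3\ell_v\le d(s_v,r_m)\le2\rho+\ell_m .$$

It follows that $\max\{\ell_m,\ell_v\}\le\rho$, and so $d(s_m,r_v)\le3\,d(s_m,r_n)$. Summing over the group,

$$\sum_{m\ne v}\frac{P_m}{d(s_m,r_n)^\alpha}\le3^\alpha\sum_{m\ne v}\frac{P_m}{d(s_m,r_v)^\alpha}\le\frac{3^\alpha S}\beta .$$

Hence all players other than $n$ and the leaders together cause interference at most $K'3^\alpha S/\beta$ at $r_n$.

There are at most $K'-1$ leaders. So in the profile $\mathbf a_{-n}$, at least $K-K'+1$ channels contain no leader. The quietest of these has interference at most $\mu3^\alpha S/\beta$. ∎

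## Appendix B: Proof of Lemma 6

We may assume that $F<\infty$, so $d(s_q,x)>0$ for every $q$ on channel $k'$. Let $T$ be the set to be counted. We let the players on $k'$ mark nearby members of $T$, and then count the marked and unmarked members separately.

*Marking.* Call a pair $(q,Q)$ *active* if $a_q=k'$, $Q$ is an integer power of two, and

$$\varphi\Big(\frac{d(s_q,x)}2\Big)^\alpha\le Q\le Q_q .\tag{7}$$

There are finitely many active pairs. Go through them in any order. Among the still unmarked members $m\in T$ with $Q_m=Q$, the pair $(q,Q)$ marks the $\lceil2^\alpha Q_q/Q\rceil$ whose transmitters are nearest to $s_q$. If there are fewer, it marks them all.

*Marked members.* For a fixed $q$, the values $1/Q$ allowed by (7) form a geometric progression. So the pairs involving $q$ mark at most

$$(2^\alpha+1)\,Q_q\sum_Q\frac1Q\ \le\ (2^\alpha+1)\,Q_q\,\frac{2\cdot2^\alpha}{\varphi\,d(s_q,x)^\alpha}\ \le\ \frac{3\cdot4^\alpha f_q(x)}\varphi$$

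players, where we used $\alpha\ge1$. In total, at most $3\cdot4^\alpha F/\varphi$ members of $T$ are marked.

*Unmarked members.* Let $U$ be the set of unmarked members, and suppose that it is nonempty. Choose $n\in U$ with the smallest $Q_n$. We compare $G_n(k)$ with $G_n(k')$. The latter has one term for each $q$ on channel $k'$ with $Q_q\ge Q_n$. There are two kinds of such $q$.

First, suppose that $(q,Q_n)$ is active. This pair did not mark $n$. So it marked its full quota of players $m$, each with $Q_m=Q_n$ and $d(s_m,s_q)\le d(s_n,s_q)$. These players satisfy $d(s_m,s_n)\le2d(s_q,s_n)$, and there are at least $2^\alpha Q_q/Q_n$ of them. Hence $\sum_m f_m(s_n)\ge f_q(s_n)$, and so

$$\sum_m\min\{\bar S,f_m(s_n)\}\ge\min\{\bar S,f_q(s_n)\}.\tag{8}$$

The left side consists of terms of $G_n(k)$, and different players $q$ use disjoint sets of terms.

Second, suppose that $(q,Q_n)$ is not active. Then the first inequality of (7) fails. Since $n\in T$,

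$$\varphi\,d(s_n,x)^\alpha\le Q_n<\varphi\Big(\frac{d(s_q,x)}2\Big)^\alpha .$$

Thus $d(s_n,x)<d(s_q,x)/2$, so $d(s_q,s_n)>d(s_q,x)/2$ and $f_q(s_n)\le2^\alpha f_q(x)$. All players of this kind together contribute at most $2^\alpha F$ to $G_n(k')$.

Finally, each $m\in U\setminus\{n\}$ has $Q_m\ge Q_n$, so it appears in $G_n(k)$. Being unmarked, it is not used in (8). It satisfies

$$d(s_m,s_n)\le d(s_m,x)+d(s_n,x)\le2\,(Q_m/\varphi)^{1/\alpha}.$$

Since $\varphi\le\bar S$, it contributes at least $2^{-\alpha}\varphi$ to $G_n(k)$.

Player $n$ is settled, so these three estimates give

$$N_0\ \ge\ G_n(k)-G_n(k')\ \ge\ (|U|-1)\,2^{-\alpha}\varphi-2^\alpha F .$$

Therefore $|U|\le1+(4^\alpha F+2^\alpha N_0)/\varphi$, which also holds if $U$ is empty. Adding the marked members gives $|T|\le1+4^{\alpha+1}(F+N_0)/\varphi$. ∎
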